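\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}

\begin{document}

\title[Inequalities for the saturated tensor cone]
{A short proof of the Brown--Kumar inequalities for the saturated
tensor cone of Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\fg$ be a Kac--Moody algebra, with Cartan subalgebra $\fh$, simple
roots $\alpha_1,\dots,\alpha_r$ and Weyl group $W$. Write $L(\lam)$ for the
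irreducible $\fg$-module whose highest weight $\lam$ lies in the set $P_+$
of dominant integral weights. For $s\geq 1$, the \emph{saturated tensor
semigroup} $\Gamma_s$ consists of the tuples
$(\lam_1,\dots,\lam_s,\mu)\in P_+^{s+1}$ such that
\[
L(N\mu)\subset L(N\lam_1)\otimes\dots\otimes L(N\lam_s)
\quad\text{for some integer } N\geq 1 .
\]
The cohomology of the flag variety $X$ of $\fg$ has a Schubert basis
$\{\eps^w\}_{w\in W}$, whose structure constants are defined by
\[
\eps^{u_1}\cdots\eps^{u_s}=\sum_{v\in W} n^v_{u_1,\dots,u_s}\,\eps^v .
\]
Take any $x_1,\dots,x_r\in\fh$ with $\alpha_k(x_i)=\delta_{i,k}$. This note
gives a new proof of the following result, which for symmetrizable $\fg$ is
the main theorem of Brown and Kumar [BrK, Theorem 1.1].

\begin{theorem}\label{main}
If $(\lam_1,\dots,\lam_s,\mu)\in\Gamma_s$ and $n^v_{u_1,\dots,u_s}\neq 0$,
then
\[
\sum_{j=1}^s\lam_j(u_jx_i)-\mu(vx_i)\geq 0
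\qquad\text{for all } 1\leq i\leq r .
\]
\end{theorem}

In finite type these inequalities belong to the solution of the eigenvalue
problem by Klyachko [Kl] and Berenstein--Sjamaar [BS], later refined by
Belkale--Kumar [BeK]. The usual proof there has three ingredients. The
Borel--Weil theorem produces an invariant section of a line bundle,
Kleiman's theorem produces a point common to several translated Schubert
varieties, and the Hilbert--Mumford index of a one parameter subgroup
attached to that point gives the inequality.

The two proofs we know in the Kac--Moody case follow this plan, and their
hard step is to find the common point. Brown and Kumar obtain it from the
$K$-theory of coherent sheaves on Kashiwara's thick flag variety, using the
basis dual to the structure sheaves of the Schubert varieties. Ressayre
[R, \S\S3--4], working with $s=2$, sharpens this step to a transversality
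theorem with an exact count of the intersection points. His count also goes
through the $K$-theory of the thick flag variety.

Our proof needs no common point, and it uses none of the three ingredients.
It takes place in a finite dimensional subspace $F$ of the tensor product
and in the $s$-th power of the Schubert variety $X_v$. To each $\eta\in F$
we attach a closed set $Z(\eta)\subset X_v^s$. If $\xi$ is the highest
weight vector of the component $L(N\mu)$, then $Z(\xi)$ contains the
diagonal. The $s$-th power of the Borel subgroup moves the line $\bc\xi$
arbitrarily close to the line spanned by the product $\xi_+$ of the highest
weight vectors of the factors. So it moves the diagonal into any
neighbourhood of $Z(\xi_+)$. Hence $Z(\xi_+)$ contains every Schubert cell
that occurs in the homology class of the diagonal, and this inclusion is the
desired inequality. Symmetrizability plays no role.

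Degenerating a cycle under a solvable group is an old device, found in
Hirschowitz [Hi] and Fulton--MacPherson--Sottile--Sturmfels [FMSS]. The
closest use of it is by Kumar and Nori [KN], who applied it to the diagonal
to show that the structure constants above are nonnegative. The condition
defining $Z(\eta)$ is a linear counterpart of the Hilbert--Mumford bound in
the earlier proofs. What we add is to degenerate the vector and let it carry
the cycle along; we have not found this argument in the literature. The
conjectured converse of Theorem \ref{main} and the affine rank two
computations of [BrK] are not considered here.

\section{Notation}

We work over $\bc$, and all topological terms refer to the analytic
topology. Let $G$ be the minimal Kac--Moody group of $\fg$, with standard
Borel subgroup $B$ and maximal torus $H$, so that $X=G/B$. Integral weights
are characters of $H$. We write $\nu\geq\nu'$ if
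$\nu-\nu'\in\sum_i\bz_{\geq0}\,\alpha_i$. To $\alpha_i$ are attached the
Chevalley generator $e_i$, the reflection $s_i$ and a homomorphism
$\varphi_i:\SL_2(\bc)\to G$. We choose a representative $\dot w\in G$ of
each $w\in W$.

From Kac--Moody theory we need only the following basic facts; see
[Ku, Chapters 1, 2, 6 and 7].

\begin{enumerate}
\item[(A)] For $\lam\in P_+$, the group $G$ acts on $L(\lam)$, and through
each $\varphi_i$ this module is a sum of finite dimensional rational
$\SL_2(\bc)$-modules. Its weight spaces $L(\lam)_\nu$ are finite
dimensional and vanish unless $\nu\leq\lam$. We have
\[
\dot w\,L(\lam)_\nu=L(\lam)_{w\nu},\qquad
B\cdot L(\lam)_\nu\subset\bigoplus_{\nu'\geq\nu}L(\lam)_{\nu'},
\]
and the common kernel of the $e_i$ is the line $L(\lam)_\lam$.

\item[(B)] The $B$-orbits $C_w=B\dot wB/B$, of real dimension $2\ell(w)$,
are the cells of a CW structure on $X$. The Schubert variety
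$X_w=\overline{C_w}$ is a finite subcomplex, on which $B$ acts through a
connected algebraic group.

\item[(C)] If $w=s_{i_1}\cdots s_{i_m}$ is a reduced expression, then the
Bott--Samelson map
\[
\SU(2)^m\to X,\qquad
(k_1,\dots,k_m)\mapsto\varphi_{i_1}(k_1)\cdots\varphi_{i_m}(k_m)B,
\]
is continuous and has image $X_w$.
\end{enumerate}

The classes $\eps^w\in H^*(X,\bz)$ are defined by
$\langle\eps^w,[X_{w'}]\rangle=\delta_{w,w'}$. In particular,
\begin{equation}\label{const}
n^v_{u_1,\dots,u_s}=\langle\eps^{u_1}\cdots\eps^{u_s},[X_v]\rangle .
\end{equation}
We also use that a subcomplex of a CW complex is a deformation retract of
one of its open neighbourhoods [Ha, Proposition A.5].

\section{Proof of the Necessary Inequalities}

Theorem \ref{main} follows by applying the next statement to
$(N\lam_1,\dots,N\lam_s,N\mu)$, evaluating at $x_i$ and dividing by $N$.

\begin{theorem}\label{weights}
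Let $\lam_1,\dots,\lam_s,\mu\in P_+$ be such that $L(\mu)$ is a submodule of
$V:=L(\lam_1)\otimes\dots\otimes L(\lam_s)$. If
$n^v_{u_1,\dots,u_s}\neq0$, then
\begin{equation}\label{goal}
u_1^{-1}\lam_1+\dots+u_s^{-1}\lam_s\ \geq\ v^{-1}\mu .
\end{equation}
\end{theorem}

\begin{proof}
The group $G^s$ acts on $V$ factor by factor. We embed $G$ diagonally in
$G^s$, and weights in $V$ are always those of the diagonal torus $H$. Choose
highest weight vectors $\xi\in L(\mu)\subset V$ and $\xi_j\in L(\lam_j)$,
and put
\[
\xi_+:=\xi_1\otimes\dots\otimes\xi_s,\qquad
F:=\bigoplus_{\nu\geq v^{-1}\mu}V_\nu,\qquad
Y:=X_v^s\subset G^s/B^s .
\]
By (A), the space $F$ is finite dimensional and $B^s$-stable. It contains
$\xi$ and $\xi_+$, because $\sum_j\lam_j\geq\mu\geq v^{-1}\mu$. For
$\eta\in F$, define
\[
Z(\eta):=\{gB^s\in Y:\ g^{-1}\eta\in F\}.
\]
This does not depend on the coset representatives $g$, and
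\begin{equation}\label{equiv}
Z(c\,b\eta)=b\,Z(\eta)\qquad\text{for } c\in\bc^*,\ b\in B^s .
\end{equation}
By Lemma \ref{closed} below, the set $\cz:=\{(y,\eta):y\in Z(\eta)\}$ is
closed in $Y\times F$. In particular, each $Z(\eta)$ is closed in $Y$.

Let $\Delta:X_v\to Y$ be the diagonal map. For $b\in B$, the vector
$(b\dot v)^{-1}\xi$ is a multiple of $\dot v^{-1}\xi$. It has weight
$v^{-1}\mu$, so it lies in $F$. Thus $\Delta(C_v)\subset Z(\xi)$, and
therefore
\begin{equation}\label{diag}
\Delta(X_v)\subset Z(\xi).
\end{equation}

Suppose now that \eqref{goal} fails. This says that
$\dot u_1^{-1}\xi_1\otimes\dots\otimes\dot u_s^{-1}\xi_s\notin F$, so
$Z(\xi_+)$ does not contain the cell $C_{u_1}\times\dots\times C_{u_s}$.
Since $B^s$ preserves the line $\bc\xi_+$, the closed set $Z(\xi_+)$ is
$B^s$-stable by \eqref{equiv}, and hence is a subcomplex of $Y$. All its
cells have even dimension, so its cohomology is dual to the free abelian
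group on the classes of their closures. The cross product
\[
\eps:=(\eps^{u_1}\times\dots\times\eps^{u_s})|_Y
\]
pairs to zero with each of these classes. So $\eps$ vanishes on $Z(\xi_+)$,
and hence on an open neighbourhood $O\subset Y$ that deformation retracts
onto $Z(\xi_+)$.

Since $\cz$ is closed and $Y\setminus O$ is compact, the set
$\{\eta\in F:Z(\eta)\subset O\}$ is open in $F$. It contains $\xi_+$. By
Lemma \ref{limit} below, it contains $c\,b\xi$ for some $c\in\bc^*$ and
$b\in B^s$. Then \eqref{diag} and \eqref{equiv} give
\[
b\,\Delta(X_v)\subset Z(c\,b\xi)\subset O,
\]
so that $(b\circ\Delta)^*\eps=0$. By (B), the map $b\circ\Delta:X_v\to Y$ is
homotopic to $\Delta$. Hence, by \eqref{const},
\[
n^v_{u_1,\dots,u_s}=\langle\Delta^*\eps,[X_v]\rangle=0,
\]
contrary to the hypothesis.
\end{proof}

It remains to prove the two lemmas, for which we keep the notation above.

\begin{lemma}\label{closed}
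The set $\cz$ is closed in $Y\times F$.
\end{lemma}

\begin{proof}
Let $\Omega:=\SU(2)^{s\ell(v)}$. Applying (C) in each factor gives a map
$\kappa:\Omega\to G^s$ such that $k\mapsto\kappa(k)B^s$ is a continuous
surjection $\Omega\to Y$. By (A), applied to one copy of $\SU(2)$ at a time,
$(k,\eta)\mapsto\kappa(k)^{-1}\eta$ maps $\Omega\times F$ continuously into
a finite dimensional subspace of $V$. The inverse image of $F$ is therefore
closed in $\Omega\times F$. The set $\cz$ is its image under
$\Omega\times F\to Y\times F$, and this map is closed because $\Omega$ is
compact.
\end{proof}

The second lemma is a case of Borel's fixed point theorem. We give a direct
proof.

\begin{lemma}\label{limit}
The closure $M$ of $\bc^*B^s\xi$ in $F$ contains $\xi_+$.
\end{lemma}

\begin{proof}
The set $M$ is stable under $\bc^*$ and $B^s$, and it contains the weight
vector $\xi$. Among the nonzero weight vectors in $M$, choose $\eta$ of
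maximal weight. Let $e$ be a generator $e_i$ acting in a single tensor
factor, and let $m\geq0$ be the largest integer with $e^m\eta\neq0$. Then
\[
e^m\eta=\lim_{t\to\infty}\,m!\,t^{-m}\exp(te)\,\eta\ \in M .
\]
The weight of $e^m\eta$ exceeds that of $\eta$ by $m\alpha_i$, so $m=0$.
Thus $\eta$ is killed by every $e_i$ in every factor, and by (A) it is a
nonzero multiple of $\xi_+$.
\end{proof}

\begin{remark}
For $G=\SL_2(\bc)$, $s=2$ and $v=s_1$, we have
$Y=\mathbb{P}^1\times\mathbb{P}^1$, and the diagonal is homologous to the
sum of the two lines through the base point. The proof shows that $Z(\xi_+)$
contains both lines. These two inclusions are the Clebsch--Gordan
inequalities $\lam_1-\lam_2\leq\mu$ and $\lam_2-\lam_1\leq\mu$.
\end{remark}

\end{document}
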